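\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb,xcolor}

\newcommand{\head}[1]{\medskip\noindent{\sf\textbf{\textcolor{purple}{#1}}}\\}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\frenchspacing

\title{Exact asymptotics for the number of attractors\\ in the critical Kauffman model with connectivity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The mean number of attractors in the critical Kauffman model with connectivity one grows as $(2/\sqrt e)^N$, but the best upper and lower bounds differ by a factor of order $N^2$.
We close this gap.
We prove that the mean is asymptotic to $\kappa N^{-3/2}(2/\sqrt e)^N$, where $\kappa$ is given by an explicit series, and we find the corresponding formula for every positive moment.
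The mean is carried by networks in which one loop holds about half of the nodes and the other loops hold a bounded number.
We also show that the smallest number of attractors possible with $m$ nodes in loops is asymptotic to $2^{m-1}/g(m)$, where $g$ is Landau's function.
\end{abstract}

\maketitle

\noindent
When an average over disorder grows exponentially, the growth rate is only part of the answer.
The factor in front of the exponential records which realizations are responsible for the average, and it is usually harder to find.
Here we find it for the number of attractors in a critical Boolean network.

The network is the critical Kauffman model with connectivity one.
Each of $N$ nodes picks one input uniformly from all $N$ nodes, itself included, and copies or inverts it with equal probability.
These choices are independent, and all nodes are updated at once.
The wiring consists of loops with trees attached.
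The trees merely follow the loops, so the attractors are the cycles formed by the $2^m$ states of the $m$ nodes in loops.
We write $c$ for the number of attractors and $\E$ for the average over networks.

Early lower bounds on $\E\,c$ were stretched exponentials \cite{Flyvbjerg88,Drossel05}.
Samuelsson and Troein \cite{Samuelsson05} showed that the mean number of \emph{states} in attractors is asymptotic to $\sqrt{\pi N/2}\,(2/\sqrt e)^N$.
Fink \cite{Fink23} proved that every network has $c\geq 2^{m-O(\sqrt m\ln m)}$, which gives a mean of at least about $2^{1.25\sqrt N}$.
Sheldon and Fink \cite{Sheldon24} sharpened the first bound to $c\geq 2^{m-1}/g(m)$, where Landau's function $g(m)$ is the largest order of a permutation of $m$ objects.
Fink and Sheldon \cite{FinkSheldon23} then showed that $\ln\E\,c=N\ln(2/\sqrt e)+o(N)$.

The best result to date is that of Bavisetty \emph{et al.} \cite{Bavisetty26}, who reduced this error to $O(\ln N)$.
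Their lower bound comes from networks with a single loop and is of order $N^{-3/2}(2/\sqrt e)^N$.
Their upper bound uses $c\leq 2^m$ and is of order $N^{1/2}(2/\sqrt e)^N$.

We determine the mean up to a relative error that vanishes.
For every $\eps>0$,
\begin{equation}
\E\,c=\frac{\kappa}{N^{3/2}}\left(\frac{2}{\sqrt e}\right)^{\!N}\left(1+O(N^{-1/2+\eps})\right),
\label{mean}
\end{equation}
with $\kappa$ given by eq. (\ref{kappa}).
This is the case $s=1$ of a formula for all real $s>0$:
\begin{equation}
\E\,c^s=\frac{\kappa_s}{N^{s+1/2}}\left(\frac{2^s}{e^{1-2^{-s}}}\right)^{\!N}\left(1+O(N^{-\delta+\eps})\right),
\label{moments}
\end{equation}
where $\delta=\min(s,1/2)$ and $0<\kappa_s<\infty$.
We begin with a single loop and the effect of adding it to other loops.
Next we prove two estimates which show that one loop dominates.
We then average at fixed $m$, average over $m$, and work out $\kappa$.
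Finally, we show that the bound $2^{m-1}/g(m)$ is asymptotically attained.

Throughout, $s>0$ is fixed and $\sigma=\min(s,1)$.
The small positive number $\eps$ is arbitrary and may change from line to line.
We write $X\lesssim Y$ or $X=O(Y)$ when $|X|$ is at most $Y$ times a constant that depends only on fixed exponents such as $s$ and $\eps$.
The functions $\mu$ and $\phi$ are those of M\"obius and Euler, while $\tau(k)$ and $\omega(k)$ count the divisors and the distinct prime factors of $k$.
We use the classical bounds \cite{Hardy}, for $k\geq3$,
\begin{equation}
\tau(k)\lesssim k^\eps,\quad
\omega(k)\lesssim\frac{\ln k}{\ln\ln k},\quad
\sum_{l|k}\frac1l\lesssim\ln\ln k .
\label{classical}
\end{equation}
The \emph{prime-power factors} of $k$ are the largest powers of its primes that divide it.

\head{Single loop}
A loop is even or odd according to the parity of its number of inverts.
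Let $F$ be one update.
The map $F^t$ moves each value $t$ places round an $l$-loop.
This splits the loop into $\gcd(l,t)$ orbits, each of which winds round it $t/\gcd(l,t)$ times.
So the number of states fixed by $F^t$ is \cite{Samuelsson05}
\begin{equation}
\begin{cases}
2^{\gcd(l,t)} & \text{if the loop or $t/\gcd(l,t)$ is even,}\\
0 & \text{otherwise.}
\end{cases}
\label{fix}
\end{equation}
In terms of cycles \cite{Fink23,Sheldon24}, an even $l$-loop has $a_d$ cycles of length $d$ for each $d|l$.
An odd $l$-loop has $b_d$ cycles of length $2d$ for each $d|l$ with $l/d$ odd.
Here
\begin{equation*}
a_d=\frac1d\sum_{i|d}\mu(i)2^{d/i},\qquad
b_d=\frac1{2d}\sum_{\text{odd }i|d}\mu(i)2^{d/i}.
\end{equation*}

Let $\lambda=l$ for an even loop and $\lambda=2l$ for an odd loop.
Every period divides $\lambda$.
There are at most $l$ proper divisors $t$ of $\lambda$, and by eq. (\ref{fix}) each $F^t$ fixes at most $2^{l/2}$ states.
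Hence all but a fraction $l\,2^{-l/2}$ of the states have period exactly $\lambda$.

\head{Multiple loops}
Let $\Theta$ be a collection of loops with $j$ nodes in total.
Its \emph{order} $k$ is the least common multiple of the loop lengths, with $k=1$ if $\Theta$ is empty.
Let $T$ be the period of a uniformly random state.
It is the least common multiple of the periods of the separate loops, so it divides $2k$.
A cycle of length $T$ contains $T$ states, so
\begin{equation*}
\theta(\Theta):=c(\Theta)/2^j
\end{equation*}
is the mean of $1/T$ over states.
It is also the reciprocal of the mean attractor length.

Bavisetty \emph{et al.} \cite{Bavisetty26} showed that $\theta$ is within constant factors of $1/k$.
We use this in the form
\begin{equation}
\frac1{2k}\leq\theta\leq\frac1k\prod_q\left(1+q\,2^{-q/2}\right)\lesssim\frac1k,
\label{theta}
\end{equation}
where $q$ runs over the prime-power factors of $k$.
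The proof is short.
The lower bound follows from $T\leq2k$.
For the upper bound, note that $\theta$ is the probability that $F^t$ fixes a random state when $t$ is uniform modulo $2k$.
Assign each $q$ to a loop whose length it divides.
If $q\nmid t$, that loop has $\gcd(l,t)\leq l/2$, so $F^t$ fixes its state with probability at most $2^{-l/2}$.
Also, $l$ is at least the product, and hence at least the sum, of the $q$ assigned to it.
Given $t$, the probability is therefore at most $\prod_{q\nmid t}2^{-q/2}$.
The events $q|t$ are independent and have probability $1/q$, so $\theta\leq\prod_q(1/q+2^{-q/2})$.
The last step in eq. (\ref{theta}) holds because $\sum_{n\geq2}n2^{-n/2}$ converges.

Now add an $l$-loop to $\Theta$, and call the result $\Theta\cup l$.
A period $\lambda$ combines with a period $T$ to give $\lambda T/\gcd(\lambda,T)$.
Let $\rho(n)$ be the mean of $\gcd(n,T)/T$ over the states of $\Theta$.
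By the previous section, $\theta(\Theta\cup l)$ differs from $\rho(\lambda)/\lambda$ by at most $l\,2^{-l/2}$.
For $x,y\in[0,1]$ we have $|x^s-y^s|\lesssim|x-y|^\sigma$.
So, averaged over the parity of the new loop,
\begin{equation}
\theta(\Theta\cup l)^s=l^{-s}u(l)+O(2^{-\sigma l/4}),
\label{add}
\end{equation}
where
\begin{equation*}
u(l)=\tfrac12\,\rho(l)^s+\tfrac12\left(\rho(2l)/2\right)^s .
\end{equation*}

The function $u$ depends on $\Theta$ and takes values in $[0,1]$.
It depends on $l$ only through $\gcd(l,2k)$.
Since $\rho(n)\leq\gcd(n,2k)\,\theta$, eq. (\ref{theta}) gives
\begin{equation}
u(l)\lesssim\left(\frac{\gcd(l,k)}{k}\right)^{\!s}=\left(\frac{l}{\lcm(l,k)}\right)^{\!s}.
\label{ubound}
\end{equation}
Let $\bar u$ be the average of $u(l)$ over $l=1,\ldots,2k$.
For each $d|k$, a fraction at most $1/d$ of these $l$ have $\gcd(l,k)=d$.
Therefore
\begin{equation}
\bar u\lesssim\sum_{d|k}\frac1d\left(\frac dk\right)^{\!\sigma}\leq\tau(k)\,k^{-\sigma}.
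\label{ubar}
\end{equation}

\head{Loops of small order}
The probability that $m$ of the $N$ nodes lie in loops is \cite{Flyvbjerg88,Samuelsson05}
\begin{equation}
P(m)=\frac mN\,\frac{N!}{(N-m)!\,N^m}.
\label{Pm}
\end{equation}
Given $m$, the loops are the cycles of a uniformly random permutation, and their parities are independent and uniform.
We write $\av{\cdot}_j$ and $\Pr_j$ for averages and probabilities over such a collection $\Theta$ of $j$ nodes.
Inside them, $k$, $u$ and $\bar u$ refer to $\Theta$.

We need two standard facts about random permutations.
First, the probability of having $n_l$ loops of length $l$ for each $l$ is $\prod_l(1/l)^{n_l}/n_l!$, provided $\sum_l l\,n_l=j$.
Second, the loop through a marked node has uniformly distributed length, and the remaining nodes are again uniformly permuted.
So for $m\geq1$ and any function $f$,
\begin{equation}
m\av{f(\Theta)}_m=\sum_{l=1}^m\av{f(\Theta\cup l)}_{m-l},
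\label{mark}
\end{equation}
where the parity of the added loop is averaged too.

Our first estimate says that collections of small order are rare, even when all sizes $j$ are taken together.
For every $a\geq0$ and $\eta>0$,
\begin{equation}
\sum_{j=0}^\infty\av{j^a\,k^{-a-\eta}}_j<\infty .
\label{key}
\end{equation}

To prove this, let $n=\sum_l n_l$ be the number of loops.
No loop is longer than $k$, so $j\leq nk$ and $j^a\lesssim2^nk^a$.
Give the sequence $(n_l)$ the weight $\prod_l(2/l)^{n_l}/n_l!$, and let $V(k)$ be the total weight of the sequences of order $k$.
It is enough to show that $\sum_kV(k)k^{-\eta}$ converges.

Take a sequence of order $k$.
Assign each prime-power factor of $k$ to a loop length that is present and that it divides.
(Beker \cite{Beker25} uses a similar assignment to study the order of a random permutation.)
Multiply together the prime powers assigned to the same length.
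This writes $k=k_1\cdots k_r$ as a product of $r\leq\omega(k)$ distinct factors greater than 1.
It also picks out distinct lengths $l_1,\ldots,l_r$ with $k_i|l_i$ and $l_i|k$.

Delete one loop of each length $l_i$.
The original sequence is determined by the $l_i$ and the remainder, and its weight is at most $\prod_i(2/l_i)$ times that of the remainder.
Put $S=\sum_{l|k}1/l$.
All lengths in the remainder divide $k$, so the possible remainders have total weight at most $e^{2S}$.
The sum of $2/l_i$ over the possible $l_i$ is at most $2S/k_i$.
Thus
\begin{equation*}
V(k)\leq e^{2S}(2S)^{\omega(k)}\,M(k)/k,
\end{equation*}
where $M(k)$ is the number of sets of integers greater than 1 whose product is $k$.
By eq. (\ref{classical}), the logarithm of $e^{2S}(2S)^{\omega(k)}$ is $o(\ln k)$.
Hence
\begin{equation*}
\sum_k\frac{V(k)}{k^\eta}\lesssim\sum_k\frac{M(k)}{k^{1+\eta/2}}=\prod_{i\geq2}\left(1+i^{-1-\eta/2}\right)<\infty,
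\end{equation*}
which proves eq. (\ref{key}).

We will use two consequences, valid for $X,J\geq1$:
\begin{align}
\sum_{j\geq0}{\Pr}_j(k\leq X)&\lesssim X^\eps,\label{few}\\
\sum_{j\geq J}\av{\tau(k)k^{-\sigma}}_j&\lesssim J^{-\sigma+\eps}.\label{tail}
\end{align}
The first follows on taking $a=0$ and $\eta=\eps$.
The second follows on taking $a=\sigma-\eps$ and $\eta=\eps/2$, since $\tau(k)\lesssim k^{\eps/2}$ and $(j/J)^a\geq1$.

\head{Dominance of one loop}
Our second estimate measures the cost of leaving $j$ of the $m$ loop nodes outside the marked loop.
Let $L=\lcm(m-j,k)$ be the order of all the loops together.
We claim that
\begin{equation}
R_s(m):=\sum_{j=0}^{m-1}\av{j^\sigma L^{-s}}_j\lesssim m^{-s+\eps}.
\label{R}
\end{equation}
It is important that this holds for every $m$, however many divisors $m$ and its neighbors have.

Start with $s=1$.
The factor $j$ lets us apply eq. (\ref{mark}) to split off a second loop:
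\begin{equation*}
R_1(m)=\sum_{i=0}^{m-2}\Bigg\langle\sum_{l+l'=m-i}\frac1{\lcm(l,l',k)}\Bigg\rangle_{\!i},
\end{equation*}
where $l,l'\geq1$.
For any integer $n\geq1$, grouping terms by the value of the gcd shows that
\begin{equation}
\sum_{l\leq m}\frac{\gcd(l,n)}l\leq\tau(n)(1+\ln m).
\label{gcd}
\end{equation}

When $i>m/2$, we drop $l'$ from the lcm.
By eq. (\ref{gcd}) the inner sum is at most $(1+\ln m)\tau(k)/k$.
By eq. (\ref{tail}) these terms add up to $O(m^{-1+\eps})$.

When $i\leq m/2$, the collections with $k>m^4$ contribute at most $m^{-2}$ in total.
For the others we drop $k$ from the lcm.
Put $n=m-i$.
Then $\gcd(l,l')=\gcd(l,n)=\gcd(l',n)$, so the inner sum is at most
\begin{equation*}
\sum_{l+l'=n}\frac{\gcd(l,l')}{n}\left(\frac1l+\frac1{l'}\right)\leq\frac{2\tau(n)(1+\ln m)}n .
\end{equation*}
This is $O(m^{-1+\eps})$ because $m/2\leq n\leq m$.
By eq. (\ref{few}), summing over $i$ and over collections with $k\leq m^4$ costs only a factor $m^\eps$.
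This proves eq. (\ref{R}) for $s=1$.

Next let $s<1$, so that $\sigma=s$, and put $D=1+3/\sigma$.
If $k>m^D$ then $(j/L)^s\leq m^{-3}$, so these collections contribute at most $m^{-2}$.
By H\"older's inequality, the others contribute at most
\begin{equation*}
R_1(m)^s\Big(\sum_j{\Pr}_j(k\leq m^D)\Big)^{1-s}\lesssim m^{-s+\eps}.
\end{equation*}

Finally let $s>1$, so that $\sigma=1$.
If $\Theta$ has $n$ loops, then $L\geq m/(n+1)$.
For a random permutation, $\av{2^n}_j=j+1\leq m$.
So $n\geq m^\eps$ has probability at most $m2^{-m^\eps}$, and such collections contribute less than any power of $m$.
For the others, $L^{-s}\lesssim m^{-(s-1)(1-\eps)}L^{-1}$.
Eq. (\ref{R}) again follows from the case $s=1$.

\head{Number of cycles for $m$ nodes in loops}
We can now average at fixed $m$.
By eq. (\ref{mark}),
\begin{equation*}
m^{s+1}\av{\theta^s}_m=m^s\sum_{j=0}^{m-1}\av{\theta\big(\Theta\cup(m-j)\big)^s}_j .
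\end{equation*}
For $j\geq m/2$, we use $\theta\lesssim1/L$ and $1\leq(2j/m)^\sigma$.
These terms add up to $O(m^{s-\sigma}R_s(m))$.

For $j<m/2$, eq. (\ref{add}) turns the $j$th term into $(1-j/m)^{-s}\av{u(m-j)}_j$, with an error that is exponentially small in $m$.
The first factor is $1+O((j/m)^\sigma)$, and $u(m-j)\lesssim m^sL^{-s}$ by eq. (\ref{ubound}).
So replacing this factor by 1 also costs $O(m^{s-\sigma}R_s(m))$ in total.
Since $c=2^m\theta$, eq. (\ref{R}) gives
\begin{equation}
\av{c^s}_m=\frac{2^{sm}}{m^{s+1}}\left(H_s(m)+O(m^{-\sigma+\eps})\right),
\label{fixedm}
\end{equation}
where
\begin{equation*}
H_s(m)=\sum_{0\leq j<m/2}\av{u(m-j)}_j .
\end{equation*}
Eqs. (\ref{ubound}) and (\ref{R}) also bound the tail of this sum.
For $J\geq1$,
\begin{equation}
\sum_{J\leq j<m/2}\av{u(m-j)}_j\lesssim J^{-\sigma}m^\eps .
\label{Htail}
\end{equation}
The term $j=0$ lies between $1/2$ and 1, so $1/2\leq H_s(m)\lesssim m^\eps$.

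The factor $H_s(m)$ cannot be replaced by a constant.
Suppose that $j|m$ and that $\Theta$ is a single even $j$-loop, which has probability $1/(2j)$.
Then $T$ divides $m-j$, so $u(m-j)\geq1/2$.
Thus $H_s(m)$ is at least $\frac14\sum1/j$, summed over the divisors $j<m/2$ of $m$, and this is unbounded.
We will see that $H_s(m)$ nevertheless has a finite average.

\head{Number of cycles for $N$ nodes}
Put $\alpha=2^s$ and $\beta=1-1/\alpha$.
By eq. (\ref{Pm}), we have the exact identity
\begin{equation}
\E\,c^s=\frac{N!\,\alpha^Ne^{N/\alpha}}{N^{N+1}}\sum_{m=1}^Np(m)\,m\av{\theta^s}_m,
\label{exact}
\end{equation}
where
\begin{equation*}
p(m)=e^{-N/\alpha}\,\frac{(N/\alpha)^{N-m}}{(N-m)!}.
\end{equation*}
In other words, $p$ is the distribution on the integers for which $N-m$ is Poisson with mean $N/\alpha$.
Let $I$ be the window $|m-\beta N|\leq N^{1/2+\eps}$.
By the Chernoff bound, the mass of $p$ outside $I$ is smaller than any power of $N$.
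Since $m\av{\theta^s}_m\leq N$, we may restrict the sum to $I$.

The distribution $p$ is nearly uniform on residue classes.
It is unimodal, so for each $z>0$ the set on which $p>z$ is an interval.
In an interval of length $w$, each residue class modulo $d$ has $w/d$ members, with an error of at most 1.
Integrate over $z$ up to $\max p$, which is $O(N^{-1/2})$.
Uniformly in $d$ and $j$, we get
\begin{equation}
\sum_{m\in I,\;d|(m-j)}p(m)=\frac1d+O(N^{-1/2}).
\label{residues}
\end{equation}

In the window, $m^{-s}=(\beta N)^{-s}(1+O(N^{-1/2+\eps}))$.
Take $J=\beta N/4$.
By eqs. (\ref{fixedm}) and (\ref{Htail}), the sum in eq. (\ref{exact}) equals
\begin{equation}
(\beta N)^{-s}\Big(\sum_{j<J}\av{U}_j+O(N^{-\delta+\eps})\Big),
\label{window}
\end{equation}
where
\begin{equation*}
U=\sum_{m\in I}p(m)\,u(m-j).
\end{equation*}

We now show that $U$ can be replaced by $\bar u$.
As before, let $D=1+3/\sigma$.
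If $k>N^D$, eqs. (\ref{ubound}) and (\ref{ubar}) show that $U$ and $\bar u$ are both $O(N^{-2})$.
Summed over $j<J$, the replacement costs $O(N^{-1})$.

If $k\leq N^D$, we use the fact that $u(l)$ depends only on $\gcd(l,2k)$.
M\"obius inversion gives
\begin{equation*}
u(l)=\sum_{d|\gcd(l,2k)}v(d),\qquad v(d)=\sum_{i|d}\mu(d/i)\,u(i).
\end{equation*}
Here $|v(d)|\leq\tau(2k)$ and $\bar u=\sum_{d|2k}v(d)/d$.
By eq. (\ref{residues}),
\begin{equation*}
|U-\bar u|\lesssim\tau(2k)^2N^{-1/2}\lesssim N^{-1/2+\eps}.
\end{equation*}
By eq. (\ref{few}), summing over $j$ and over these collections costs only another factor $N^\eps$.

Lastly, by eqs. (\ref{ubar}) and (\ref{tail}), extending the sum of $\av{\bar u}_j$ to all $j$ costs $O(N^{-\sigma+\eps})$.
So the bracket in eq. (\ref{window}) is $h_s+O(N^{-\delta+\eps})$, where
\begin{equation*}
h_s=\sum_{j=0}^\infty\av{\bar u}_j
\end{equation*}
is finite and at least $1/2$.
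Stirling's formula gives $N!/N^{N+1}=\sqrt{2\pi/N}\,e^{-N}(1+O(1/N))$.
Inserting both into eq. (\ref{exact}) proves eq. (\ref{moments}), with
\begin{equation*}
\kappa_s=\frac{\sqrt{2\pi}\,h_s}{(1-2^{-s})^s}.
\end{equation*}
Setting $s=1$ proves eq. (\ref{mean}), with $\kappa=2\sqrt{2\pi}\,h_1$.

\head{The constant}
For $s=1$, the function $u(l)$ is the mean over states of $\gcd(l,T)/(2T)+\gcd(2l,T)/(4T)$.
To average it over $l$, we write $\gcd(l,T)$ as the sum of $\phi(d)$ over the common divisors $d$ of $l$ and $T$.
A given $d$ divides $l$ with frequency $1/d$, and it divides $2l$ with frequency $\gcd(2,d)/d$.
So $\bar u$ is the mean over states of $w(T)$, where
\begin{equation*}
w(n)=\frac1{4n}\sum_{d|n}\big(2+\gcd(2,d)\big)\frac{\phi(d)}d .
\end{equation*}
Hence $h_1=\sum_nw(n)W(n)$, where $W(n)=\sum_j\Pr_j(T=n)$ and the probability is over both the collection and its state.

To find $W$, consider
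\begin{equation*}
G(t)=\sum_{n|t}W(n)=\sum_j{\Pr}_j(T\text{ divides }t).
\end{equation*}
The period $T$ divides $t$ exactly when the period of each loop does.
Let $\pi_l$ be the probability of this for an $l$-loop with random parity and random state.
Summing $\prod_l(\pi_l/l)^{n_l}/n_l!$ over all sequences $(n_l)$ gives $G(t)=\exp\sum_l\pi_l/l$.
This is a special value of a generating function of Samuelsson and Troein \cite{Samuelsson05}.
From the cycle counts for a single loop,
\begin{equation*}
2^{l+1}\pi_l=\sum_{d|l,\;d|t}d\,a_d+\sum_{\substack{d|l,\;2d|t\\ l/d\text{ odd}}}2d\,b_d .
\end{equation*}
For each $d$, the sum over $l$ is a logarithmic series, and we obtain the finite product
\begin{equation*}
G(t)=\prod_{d|t}\left(\frac{2^d}{2^d-1}\right)^{\!a_d/2}\prod_{d:\;2d|t}\left(\frac{2^d+1}{2^d-1}\right)^{\!b_d/2}.
\end{equation*}
M\"obius inversion now gives the constant in eq. (\ref{mean}):
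\begin{equation}
\kappa=2\sqrt{2\pi}\,\sum_{n=1}^\infty w(n)\sum_{t|n}\mu(n/t)\,G(t).
\label{kappa}
\end{equation}
Every term in the outer sum is nonnegative.
For $n=1,2,3,4$, the values of $G$ are $2,4,\frac{16}7,\frac{256}{45}$ and the values of $w$ are $\frac34,\frac58,\frac5{12},\frac7{16}$.
So the series begins
\begin{equation*}
\kappa=2\sqrt{2\pi}\left(\tfrac32+\tfrac54+\tfrac5{42}+\tfrac{133}{180}+\cdots\right).
\end{equation*}

\head{Minimum number of cycles}
Let $c_{\min}(m)$ be the smallest number of attractors among networks with $m$ nodes in loops.
Since $k\leq g(m)$, eq. (\ref{theta}) recovers the bound $c_{\min}(m)\geq2^{m-1}/g(m)$ of \cite{Sheldon24}.
The results of \cite{Bavisetty26} imply that this is tight to within a constant factor.
We show that the factor tends to 1.

Recall that $g(m)$ is the largest integer whose prime-power factors sum to at most $m$.
We need the following fact: for any $y\geq2$, once $m$ is large, every prime $p\leq y$ divides $g(m)$ to a power $p^b>y$.
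Properties of this kind go back to Nicolas \cite{Nicolas69}, and we include a proof.
Suppose that the largest power of $p$ dividing $g(m)$ is at most $y$, and fix a prime $r>y^2$.

If $r^2|g(m)$, divide $g(m)$ by $r$.
This lowers the sum of its prime-power factors by at least $r^2-r$.
Then multiply by the power of $p$ that lies in $(r,pr]$.
This raises the sum by at most $y^2r\leq r^2-r$.
The integer has grown and the sum has not, which is impossible.

If $r^2\nmid g(m)$, let $Q$ be the largest prime-power factor of $g(m)$.
It tends to infinity with $m$, so we may assume $Q>4y^2r^2$.
Remove $Q$, and raise the powers of $p$ and $r$ to the largest that do not exceed $Q/2$.
The sum does not increase.
The integer is multiplied by more than $Q^{-1}\cdot Q/(2y^2)\cdot Q/(2r^2)>1$, which is again impossible.

So for large $m$, the number $g(m)$ is even and all of its prime-power factors exceed $y$.
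Take one loop of length $q$ for each prime-power factor $q$, and put any remaining nodes in even 1-loops.
Make the loop whose length is a power of two odd, and make the others even.
Every state of the odd loop has period twice its length.
The periods of different loops are coprime, so $\theta$ is the product of its values for the separate loops.
Applying eq. (\ref{theta}) to each even loop,
\begin{equation*}
\theta\leq\frac1{2g(m)}\prod_{n>y}\left(1+n2^{-n/2}\right).
\end{equation*}
The product tends to 1 as $y\to\infty$.
Therefore
\begin{equation}
c_{\min}(m)\sim\frac{2^{m-1}}{g(m)}.
\label{minimum}
\end{equation}

\head{Discussion}
Eq. (\ref{mean}) replaces the $O(\ln N)$ uncertainty in \cite{Bavisetty26} with
\begin{equation*}
\ln\E\,c=N\ln\frac2{\sqrt e}-\frac32\ln N+\ln\kappa+O(N^{-1/2+\eps}).
\end{equation*}
The power of $N$ has a simple origin.
The mean number of states in attractors carries a factor $N^{1/2}$.
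Forcing nearly all the loop nodes into one loop costs a factor of order $1/N$, and grouping the states into cycles costs another.

The proof also identifies the networks that carry the mean.
Weight each network by its number of attractors.
Then $m$ is within $N^{1/2+\eps}$ of $N/2$ with probability tending to 1.
For each fixed $j$, the $j$th term in eq. (\ref{window}) shows that the marked loop has length $m-j$ with limiting probability $\av{\bar u}_j/h_1$.
These probabilities sum to 1.
So the number of loop nodes outside the longest loop has a limiting distribution that is independent of $N$, and each small collection of extra loops contributes a finite share of $\kappa$.
A long cycle with a short remainder plays a similar role in Beker's work on the most probable order of a random permutation \cite{Beker25}.

Eq. (\ref{moments}) shows how unrepresentative the mean is.
The variance of $c$ is asymptotic to $\kappa_2N^{-5/2}(4e^{-3/4})^N$, which is exponentially larger than the square of the mean.
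Different moments are carried by different networks, since the $s$th moment comes from a loop of about $(1-2^{-s})N$ nodes.

In terms of $m$, the scaling $2^m$ found in \cite{Fink23} now has two precise forms.
The average network has about $2^mH_1(m)/m^2$ attractors, by eq. (\ref{fixedm}), and the worst has about $2^{m-1}/g(m)$, by eq. (\ref{minimum}).
Equivalently, the largest possible mean attractor length is asymptotic to $2g(m)$.

We have not evaluated the series for $\kappa$ numerically, and we do not claim that the error term in eq. (\ref{mean}) is optimal.
Our arguments also rely on the loop nodes being permuted, so they do not apply as they stand to connectivity two.

\end{document}
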